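\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\title[Finite vector bundles]{Finite vector bundles in arbitrary characteristic and over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle $E$ is finite if $f(E)\simeq g(E)$ for two different polynomials $f,g\in\mathbb N[t]$. Let $X$ be a locally ringed space or topos, of any characteristic, on which every global function that is non-zero at a given point is invertible. We prove that every finite bundle over $X$ is trivialised by a finite flat covering, and we characterise the bundles so trivialised. Over an algebraically closed field we deduce Nori's theorem without properness or finiteness of spaces of sections. Over a discrete valuation ring the covering can be taken to be a torsor when $X$ is flat with reduced fibres and a section, and we show that this fails for non-reduced fibres. We also prove Nori's theorem in Arakelov geometry: a Hermitian bundle over an arithmetic variety is finite if and only if it is the direct image of a torsion Hermitian line bundle under a finite \'etale covering. As a consequence, the unramified Galois extensions of a number field correspond bijectively to the indecomposable Hermitian lattices $E$ with $E\otimes E\simeq E^{\oplus\rk E}$.
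\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial $f\in\mathbb N[t]$ can be evaluated at a vector bundle $E$, by reading sums as direct sums and products as tensor products. One says that $E$ is \emph{finite} if $f(E)\simeq g(E)$ for some $f\ne g$. Weil met this condition while looking for a non-abelian counterpart of the torsion points of a Jacobian, and he observed that it holds for bundles with finite monodromy \cite{We}. Nori proved that a finite bundle over a proper variety is associated with a torsor under a finite group scheme \cite{No1}, \cite{No2}. In characteristic $p$ the bundles associated with such torsors form a larger class, that of essentially finite bundles. Borne and Vistoli described them as the kernels of morphisms between finite bundles \cite{BV}.

In characteristic zero the hypotheses of Nori's theorem have gradually been removed. After the work on compact complex manifolds in \cite{BHS}, \cite{BP} and \cite{Bi}, Biswas and O'Sullivan showed that for a complex analytic space, possibly with a group action, it suffices that the invariant functions form a local ring \cite{BO}. A version for equivariant connections in $p$-adic geometry appears in \cite{Ta}. The proof in \cite{BO} rests on a splitting theorem for tensor categories of characteristic zero.

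In characteristic $p$, the versions of Nori's theorem known to us require all vector bundles to have finite-dimensional spaces of sections, and put a further condition on non-reduced spaces \cite{BV}. The first requirement already excludes the total space of a non-torsion line bundle of degree zero on a curve, although all its functions are constant. Over a discrete valuation ring, bundles on projective schemes which are trivialised by proper morphisms are studied in \cite{HdS}. We know of no result on Weil's equation in mixed characteristic or over number fields.

This paper treats the equation $f(E)\simeq g(E)$ in three situations:
\begin{itemize}
\item spaces of characteristic $p$, which need not be proper, reduced or algebraic;
\item spaces of mixed characteristic;
\item rings of integers and arithmetic varieties, with metrics at the infinite places.
\end{itemize}

Let $X$ be a locally ringed space or topos, and put $R=H^0(X,\sO_X)$. The hypothesis of \cite{BO} makes sense for any such $X$ in the following form:
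\begin{equation}\tag{L}\label{L}
\text{$X$ has a point $x$ such that every element of $R$ which is non-zero at $x$ is invertible.}
\end{equation}
Our first result needs nothing else (see Theorem~\ref{t:flat}).

\begin{thm}\label{i1}
Suppose that $X$ satisfies \eqref{L}. For a vector bundle $E$ of rank $r$ over $X$ the following conditions are equivalent, and they hold when $E$ is finite:
\begin{enumerate}
\item $E\otimes F\simeq F^{\oplus r}$ for some vector bundle $F\ne0$;
\item $E$ is trivialised by a finite flat covering of $X$;
\item $E$ is the kernel of a morphism of finite bundles whose cokernel is a vector bundle.
\end{enumerate}
\end{thm}

In view of the third condition we call these bundles \emph{essentially finite}. The next theorem concerns the question of whether the covering can be chosen to be a torsor (see Theorems~\ref{t:field}, \ref{t:dvr} and \ref{t:ex}).

\begin{thm}\label{i2}
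An essentially finite bundle over $X$ is associated with a torsor under a finite flat group scheme in each of the following cases:
\begin{enumerate}
\item $X$ is defined over an algebraically closed field, it has a point, and every element of $R$ is the sum of a constant and a nilpotent;
\item $R$ is a discrete valuation ring, and $X$ is a flat $R$-scheme with reduced fibres and a section.
\end{enumerate}
If the special fibre in \textup{(2)} is not assumed reduced, the conclusion fails, even for finite bundles over projective curves over the Witt vectors.
\end{thm}

Case (1) covers schemes, stacks and rigid analytic spaces in every characteristic. It shows that Nori's two constructions of the fundamental group scheme, by bundles and by torsors, agree for every variety without non-constant functions (Corollary~\ref{c:tann}). For normal such varieties it also extends the theorem of \cite{BdS}, \cite{AM} and \cite{TZ} on bundles trivialised by proper morphisms (Corollary~\ref{c:proper}).

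For Hermitian bundles, direct sums are understood to be orthogonal and isomorphisms to be isometric. Here the finite bundles can be determined exactly (see Theorem~\ref{t:herm} and Corollary~\ref{c:cft}).

\begin{thm}\label{i3}
Let $X$ be a normal integral scheme, projective and flat over $\Z$. A Hermitian bundle over $X$ is finite if and only if it is the direct image of a torsion Hermitian line bundle under a finite \'etale covering of $X$.
\end{thm}

\begin{cor}\label{i4}
Let $K$ be a number field. Then $N\mapsto\sO_N$ is a bijection from the finite Galois extensions of $K$ unramified at all finite places to the isometry classes of indecomposable Hermitian $\sO_K$-lattices $E$ with $E\otimes E\simeq E^{\oplus\rk E}$.
\end{cor}

An equivariant version accounts for the ramified extensions. Weng has proposed an approach to non-abelian class field theory through tensor categories of bundles \cite{Wn}. Corollary~\ref{i4} is a classification of that kind, though it does not provide a reciprocity law.

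To prove Theorem~\ref{i1} we study the scheme of all solutions of the given equation. It is affine, and $\GL_r$ acts on it with finite stabilisers, so that invariant theory over $\Z$ applies. In characteristic zero, affine schemes with a reductive group action have been used to reduce structure groups by Bogomolov \cite{Bo}, Amerik \cite{Am} and O'Sullivan \cite{OS}. The idea of cutting out a finite flat covering by hypersurfaces is taken from Kresch and Vistoli \cite{KV}. The method also gives another proof of the theorem of \cite{BO}. Theorem~\ref{i3} needs a different argument, which starts from the uniqueness of orthogonal decompositions found for lattices by Eichler \cite{Ei} and Kneser \cite{Kn}.

\section{Finite bundles and finite flat coverings}\label{s:flat}

In this section and the next, a \emph{space} is a locally ringed topos. Schemes, formal schemes, algebraic stacks, and complex or rigid analytic spaces are examples. So are their quotient stacks by group actions, over which the vector bundles are the equivariant ones. Vector bundles have constant finite rank, and the bundle $E$ under study has rank $r\ge1$. A point $x$ of a space $X$ has values in a field, and $E(x)$ is the fibre of $E$ at $x$. We keep the notation $R=H^0(X,\sO_X)$. Condition \eqref{L} implies that $R$ is local.

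A \emph{finite flat covering} of $X$ is a commutative $\sO_X$-algebra $\sB$ which is a vector bundle of positive rank. It \emph{trivialises} $E$ if $E\otimes\sB\simeq\sB^{\oplus r}$ as $\sB$-modules. For schemes and analytic spaces these are the usual notions.

Put $G=\GL_r$, and let $V$ be its standard representation over $\Z$. An affine scheme $S$ defines a sheaf $S_X$ on $X$, with sections $S(\sO_X(T))$ over $T$. The sheaf $P$ of frames $E\simeq V\otimes\sO_X$ is a torsor under $G_X$. If $G$ acts on $S$, an \emph{$S$-structure} on $E$ is an equivariant map
\[
u\,:\,P\longrightarrow S_X .
\]
Let $M$ be an equivariant $\sO(S)$-module. Its pullbacks along the points $u(p)$, for local frames $p$, glue by equivariance to an $\sO_X$-module $u^*M$. The functor $u^*$ preserves tensor products, it sends finitely generated projective modules of constant rank to vector bundles, and $u^*(V\otimes\sO(S))=E$. In the same way $u$ gives a ring homomorphism $\sO(S)^G\to R$.

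We use the following results of Seshadri \cite[Theorems~2 and~3]{Se}. Let a general linear group $G'$ act on an affine scheme $S$ of finite type over $\Z$ or over a field, and put $Q=\Spec\sO(S)^{G'}$.
\begin{itemize}
\item[(S1)] $Q$ is of finite type, and $M^{G'}$ is a finite $\sO(Q)$-module for every finite equivariant $\sO(S)$-module $M$.
\item[(S2)] For every algebraically closed field $k$ over the base, each fibre of $S(k)\to Q(k)$ contains exactly one closed orbit.
\item[(S3)] The image in $Q$ of a closed $G'$-stable subset of $S$ is closed.
\end{itemize}
We say that $G$ acts on $S$ \emph{with finite stabilisers} if, for every algebraically closed $k$, each point of $S(k)$ has finite stabiliser in $G(k)$. All orbits then have the same dimension, so they are closed, and by (S2) they are the fibres of $S(k)\to Q(k)$.

The following observation will be needed twice. Consider objects with a direct sum and a tensor product, and suppose that they decompose uniquely into indecomposables. Let $f(E)\simeq g(E)$, where $f-g$ has degree $d$. Then every indecomposable summand of $E^{\otimes d}$ occurs in some $E^{\otimes j}$ with $j<d$. By induction the same is true of the summands of all higher powers. Hence
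\begin{equation}\label{e:KS}
\text{only finitely many indecomposables occur in the tensor powers of a finite object.}
\end{equation}

\begin{lem}\label{l:univ}
Let $E$ be a vector bundle over a space $X$. Suppose that $E$ is finite, or that $E\otimes F\simeq F^{\oplus r}$ for some vector bundle $F\neq0$. Then $E$ has an $S$-structure, for an affine scheme $S$ of finite type over $\Z$ on which $G$ acts with finite stabilisers.
\end{lem}

\begin{proof}
Let $k$ be a field and $\Gamma$ a subgroup of $G(k)$. The matrix coefficients of the representations $V_k^{\otimes m}$, $m\ge0$, span an algebra of functions on $\Gamma$ which separates points. If this algebra is finite-dimensional, then $\Gamma$ is finite.

Suppose that $f(E)\simeq g(E)$ with $f\neq g$. Let $S$ be the affine scheme of isomorphisms $f(V)\to g(V)$. Writing the given isomorphism in local frames defines an $S$-structure on $E$. If $\Gamma$ is the stabiliser of a point of $S(k)$, then $f(V_k)\simeq g(V_k)$ as representations of $\Gamma$. By the Krull--Schmidt theorem and \eqref{e:KS} the algebra above is finite-dimensional, so $\Gamma$ is finite.

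Suppose next that $E\otimes F\simeq F^{\oplus r}$, with $F$ of rank $s\ge1$. Let $W$ be the standard representation of $\GL_s$. The group $G\times\GL_s$ acts on the affine scheme $U$ of isomorphisms $V\otimes W\to W^{\oplus r}$. Put
\[
S=\Spec\sO(U)^{\GL_s}.
\]
This is a $G$-scheme, of finite type by (S1). Local frames of $E$ and $F$ give a point of $U$, and its image in $S$ does not depend on the frame of $F$. Thus $E$ has an $S$-structure.

Let $k$ be algebraically closed, and let $\Gamma$ be the stabiliser of a point of $S(k)$. It preserves the unique closed $\GL_s$-orbit above that point. Hence it is the image of the stabiliser $\widetilde\Gamma\subset G(k)\times\GL_s(k)$ of a point of this orbit. As representations of $\widetilde\Gamma$ we have
\[
V_k^{\otimes m}\ \subset\ V_k^{\otimes m}\otimes W_k\otimes W_k^\vee\ \simeq\ (W_k\otimes W_k^\vee)^{\oplus r^m}.
\]
So the matrix coefficients of all the $V_k^{\otimes m}$ lie in the span of those of $W_k\otimes W_k^\vee$, and $\Gamma$ is finite.
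\end{proof}

In the next lemma $G$ acts on itself by left multiplication.

\begin{lem}\label{l:slice}
Let $G$ act with finite stabilisers on an affine scheme $S$ of finite type over $\Z$, and let $q$ be a point of $Q=\Spec\sO(S)^G$. After replacing $Q$ by a principal open neighbourhood of $q$, and $S$ by its inverse image, there is a $G$-stable closed subscheme $Y$ of $S\times G$ which is finite and locally free of constant rank $N\ge1$ over $S$. It can be chosen so that, with $B=\sO(Y)$, there are isomorphisms of equivariant $B$-modules
\[
V\otimes B\simeq B^{\oplus r},\qquad B\otimes_{\sO(S)}B\simeq B^{\oplus N}.
\]
\end{lem}

\begin{proof}
Put $n=r^2$, and write the points of $\A^{n+1}$ as pairs $(t,\xi)$ with $\xi$ an $r\times r$ matrix. Let $G$ act by $g(t,\xi)=(t,g\xi)$. Let $D\subset\PP^n$ be the hypersurface $t\det\xi=0$. The map $\xi/t$ identifies its complement equivariantly with $G$. The ring
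\[
C=\sO(S\times\A^{n+1})^G
\]
is graded by the degree in $(t,\xi)$, and $C_0=\sO(Q)$.

Let $k$ be an algebraic closure of the residue field of $q$, and choose $y\in S(k)$ above the resulting point of $Q(k)$. The action on $S\times\A^{n+1}$ has finite stabilisers. By (S2), for every non-zero $z\in k^{n+1}$ the points $(y,z)$ and $(y,0)$ are therefore separated by $C$. Since they agree on $C_0$, some homogeneous element of $C$ of positive degree is non-zero at $(y,z)$. By homogeneous prime avoidance, one such element can be found for any finite set of points $z$ at once.

We can thus choose homogeneous $h_1,\dots,h_n\in C$ of positive degree such that $h_j(y,-)$ does not vanish identically on any irreducible component of
\[
D_k\cap\{h_1(y,-)=\dots=h_{j-1}(y,-)=0\}.
\]
Let $Y\subset S\times\PP^n$ be the subscheme defined by $h_1,\dots,h_n$. As $\dim D_k=n-1$, the fibre of $Y\cap(S\times D)$ over $y$ is empty. The same holds over the orbit of $y$, which is the whole geometric fibre of $S$ over $q$. The image of $Y\cap(S\times D)$ in $S$ is closed and $G$-stable. By (S3) its image in $Q$ is closed, and it does not contain $q$. After shrinking $Q$ we have $Y\subset S\times G$.

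Now $Y$ is both projective and affine over $S$, hence finite. Its fibres are complete intersections in $\PP^n$, so it is flat over $S$, of rank $N=\prod\deg h_j$. The columns of $\xi/t$ form an invariant basis of $V\otimes B$, which gives the first isomorphism.

Because of the equivariant morphism $Y\to G$, we have $Y\simeq G\times\Spec B^G$. Equivariant $B$-modules are therefore equivalent to $B^G$-modules, and $B\otimes_{\sO(S)}B$ corresponds to a projective $B^G$-module of rank $N$. By (S1) the ring $B^G$ is finite over $\sO(Q)$, so its localisation at $q$ is semilocal. The projective module is free over this localisation, and hence after shrinking $Q$ once more.
\end{proof}

Let $K^\oplus(X)$ be the Grothendieck ring of vector bundles over $X$ with respect to direct sum and tensor product.

\begin{thm}\label{t:flat}
Let $X$ be a space satisfying \eqref{L}. The following conditions on a vector bundle $E$ of rank $r$ over $X$ are equivalent, and they hold when $E$ is finite:
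\begin{enumerate}
\item\label{a:abs} $E\otimes F\simeq F^{\oplus r}$ for some vector bundle $F\ne0$;
\item\label{a:cov} $E$ is trivialised by a finite flat covering;
\item\label{a:ker} $E$ is the kernel of a morphism of finite bundles whose cokernel is a vector bundle.
\end{enumerate}
If $R$ is Henselian, they hold if and only if $[E]-r$ annihilates a non-zero element of $K^\oplus(X)$.
\end{thm}

\begin{proof}
Suppose that $E$ is finite or satisfies \eqref{a:abs}. Take an $S$-structure $u$ as in Lemma~\ref{l:univ}, and let $q\in Q$ be the inverse image of the maximal ideal under $\sO(Q)\to R$. Elements of $\sO(Q)$ outside $q$ become invertible in $R$, so $u$ survives the shrinking in Lemma~\ref{l:slice}. Then $\sB=u^*B$ is a finite flat covering which trivialises $E$. This proves \eqref{a:cov}.

We also have $\sB\otimes\sB\simeq\sB^{\oplus N}$. Each $\sB^{\oplus m}$ is thus finite, since it satisfies the equation $t^2=mNt$. Consider
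\[
\delta\,:\,\sB\longrightarrow\sB\otimes\sB,\qquad b\longmapsto b\otimes1-1\otimes b .
\]
Using a local basis of $\sB$ which contains $1$, we see that $\delta$ has kernel $\sO_X$ and locally free cokernel. Tensoring with $E$ gives a morphism $\sB^{\oplus r}\to\sB^{\oplus rN}$ as required in \eqref{a:ker}.

If \eqref{a:cov} holds for a covering $\sB$, then \eqref{a:abs} holds with $F=\sB$.

Suppose that $E$ is the kernel of $\varphi:F_1\to F_2$ as in \eqref{a:ker}, and let $\rho$ be the rank of $\varphi$. We have shown that $F_1$ and $F_2$ are trivialised by finite flat coverings. Let $\sB$ be their tensor product. Then $\varphi\otimes\sB$ is given by a matrix $\Phi$ over $R'=H^0(X,\sB)$. Let $\mathfrak p_1,\dots,\mathfrak p_m$ be the inverse images in $R'$ of the prime ideals of $\sB(x)$. If $b\in R'$ lies in none of them, then the determinant of multiplication by $b$ is non-zero at $x$, so $b$ is invertible by \eqref{L}. By prime avoidance every maximal ideal of $R'$ is one of the $\mathfrak p_i$.

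The minors of $\Phi$ of size $\rho+1$ vanish, and no $\mathfrak p_i$ contains all those of size $\rho$. So the cokernel of $\Phi$ is projective of constant rank. Its kernel is then also projective of constant rank, and commutes with extension of scalars. As $R'$ is semilocal, this kernel is free. Hence $\sB$ trivialises $E$, and \eqref{a:cov} holds.

Finally let $R$ be Henselian. An endomorphism $v$ of an indecomposable bundle generates a finite $R$-algebra, by the Cayley--Hamilton theorem. This algebra has no non-trivial idempotent, so it is local, and $v$ or $1-v$ is invertible. Indecomposable bundles thus have local endomorphism rings, and the Krull--Schmidt theorem holds. Suppose that $[E]-r$ annihilates a non-zero class $[F]-[F']$. We may assume that $F\neq0$ and that $F$ and $F'$ have no common indecomposable summand. From
\[
(E\otimes F)\oplus F'^{\oplus r}\ \simeq\ (E\otimes F')\oplus F^{\oplus r}
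\]
it follows that $F^{\oplus r}$ is a summand of $E\otimes F$. The two have the same rank, so \eqref{a:abs} holds. The converse is clear.
\end{proof}

For a given equation $f(E)\simeq g(E)$ and a given rank, the scheme $Q$ does not depend on $X$, and it is covered by finitely many of the open sets of Lemma~\ref{l:slice}. The degree of the covering can therefore be bounded in terms of $f$, $g$ and $r$, independently of $X$ and of its characteristic.

\section{Reduction of structure group to a finite group scheme}

Let $X$ be a space over a field or discrete valuation ring $\Lambda$, and let $H$ be a finite flat closed subgroup scheme of $G_\Lambda$. The quotient $G_\Lambda/H$ is affine, and $G_\Lambda$ is an $H$-torsor over it. A \emph{reduction of $E$ to $H$} is a $(G_\Lambda/H)$-structure $u$ on $E$ over $\Lambda$. In that case $u^*\sO(G_\Lambda)$ is the algebra of an $H$-torsor over $X$, and $E$ is the bundle associated with this torsor and the representation $V$. In particular $E$ is trivialised by a finite flat covering.

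\begin{thm}\label{t:field}
Let $X$ be a space over an algebraically closed field $k$ which satisfies \eqref{L}, and suppose that $R$ has residue field $k$. Assume either that every element of the maximal ideal of $R$ is nilpotent, or that $k$ has characteristic $0$ and $R$ is Henselian. Then a vector bundle over $X$ is essentially finite if and only if it has a reduction to a finite group scheme over $k$.
\end{thm}

\begin{proof}
Let $E$ be essentially finite. By Lemma~\ref{l:univ} and extension of scalars, it has an $S$-structure $u$, where now $S$ is affine of finite type over $k$ and $G=\GL_{r,k}$ acts with finite stabilisers. Put $Q=\Spec\sO(S)^G$, and let $q\in Q(k)$ be given by $\sO(Q)\to R\to k$.

Suppose that $k$ has characteristic $0$. Then $R$ is Henselian under either assumption. Let $H$ be the stabiliser of a point above $q$. Its orbit is closed, so Luna's slice theorem \cite{Lu} provides an affine \'etale neighbourhood $Q'$ of $q$ and an equivariant isomorphism $S\times_QQ'\simeq G\times^HS_0$ for some $H$-scheme $S_0$. Since $R$ is Henselian, $\Spec R\to Q$ lifts to $Q'$, and $u$ lifts to $S\times_QQ'$. Projecting to $G/H$ gives the reduction.

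Suppose that $k$ has characteristic $p$, and let $I$ be the kernel of $\sO(Q)\to R$. By assumption its radical is the maximal ideal of $q$. The map $u$ factors through the closed subscheme $S'$ of $S$ defined by $I$, and $S'(k)$ is a single orbit. Choose $e$ such that $a^{p^e}=0$ for every nilpotent $a\in\sO(S')$. The $e$-th relative Frobenius morphism of $S'$ then factors through a morphism
\[
S'\longrightarrow (S'_{\mathrm{red}})^{(p^e)} .
\]
This morphism is equivariant when $G$ acts on the target through $G\to G^{(p^e)}$. The target is reduced, and $G(k)$ acts transitively on it with finite stabilisers. It is therefore isomorphic to $G/H$ for a finite subgroup scheme $H$. Composing with $u$ gives the reduction.

The converse was noted above.
\end{proof}

Take for $X$ the quotient of a complex analytic space by a complex Lie group, under the hypothesis of \cite{BO}. Then $R$ is Henselian with residue field $\C$ by \cite[Lemma~2.1]{BO}, and we recover the \'etale triviality of finite equivariant bundles. We give two consequences in arbitrary characteristic.

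For a reduced connected scheme $X$ with a rational point $x$, let $\pi^N(X,x)$ be the profinite group scheme which classifies pointed torsors under finite group schemes \cite[Chapter~II]{No2}.

\begin{cor}\label{c:tann}
Let $X$ be a reduced scheme of finite type over an algebraically closed field $k$ with $H^0(X,\sO_X)=k$, and let $x\in X(k)$. The essentially finite bundles over $X$ form a Tannakian category, equivalent to the category of finite-dimensional representations of $\pi^N(X,x)$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:field}, the bundles associated with representations of $\pi^N(X,x)$ are exactly the essentially finite ones. For full faithfulness it is enough to show that $H^0(T,\sO_T)=k$ for the pointed torsor $(T,t)$ defined by a finite quotient $H$ of $\pi^N(X,x)$.

Let $B$ be a finitely generated $H$-stable subalgebra of $H^0(T,\sO_T)$. Since $B^H=k$, the scheme $\Spec B$ is finite and $H(k)$ acts transitively on its points. The orbit $H/H'$ of the image of $t$ is thus defined by a nilpotent $H$-stable ideal $J$ of $B$. The ideal $J\sO_T$ descends to a nilpotent ideal of $\sO_X$, so $J=0$. The morphism $T\to\Spec B=H/H'$ now gives a pointed reduction of $T$ to $H'$. As $H$ is a quotient of $\pi^N(X,x)$, we get $H'=H$ and $B=k$.
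\end{proof}

\begin{cor}\label{c:proper}
Let $X$ be a normal variety over an algebraically closed field $k$ with $H^0(X,\sO_X)=k$. If a vector bundle $E$ becomes trivial under a proper surjective morphism $a:Y\to X$, then $E$ has a reduction to a finite group scheme.
\end{cor}

\begin{proof}
We may suppose $Y$ integral. The sheaf $F=a_*\sO_Y$ is non-zero and torsion free, and $E\otimes F\simeq F^{\oplus r}$. It is locally free on an open set $X_0$ whose complement has codimension at least $2$, and $H^0(X_0,\sO_{X_0})=k$. Theorem~\ref{t:field} gives an equivariant morphism from the frame bundle of $E|_{X_0}$ to some $G/H$ with $H$ finite. It extends over $X$, because the frame bundle of $E$ is normal and $G/H$ is affine.
\end{proof}

\begin{thm}\label{t:dvr}
Let $\Lambda$ be a discrete valuation ring, and let $X$ be a flat $\Lambda$-scheme with reduced fibres and a section, such that $H^0(X,\sO_X)=\Lambda$. A vector bundle over $X$ is essentially finite if and only if it has a reduction to a finite flat group scheme over $\Lambda$.
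\end{thm}

\begin{proof}
Condition \eqref{L} holds at the closed point of the section. Let $E$ be essentially finite, and take $S$, $Q$, $Y$ and $u$ as at the start of the proof of Theorem~\ref{t:flat}. Put $S_1=S\times_Q\Spec\Lambda$. We regard the frame bundle $P$ as a scheme, and $u$ as an equivariant morphism $P\to S_1$. A frame of $E$ along the section gives a point $y\in S_1(\Lambda)$.

We claim that the orbit morphism $G_\Lambda\to S_1$, $g\mapsto gy$, is finite. It is affine, so it suffices to check the valuative criterion of properness. Let $\Lambda'$ be a valuation ring over $\Lambda$ with algebraically closed fraction field $K'$, and let $g\in G(K')$ satisfy $gy\in S_1(\Lambda')$. Choose a $K'$-point $(y,\xi)$ of $Y$. Then $(gy,g\xi)$ is also a $K'$-point of $Y$. Both are $\Lambda'$-points, because $Y$ is finite over $S$. So $\xi$ and $g\xi$ lie in $G(\Lambda')$, and hence so does $g$.

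Let $K$ be the fraction field of $\Lambda$, and let $H$ be the schematic closure in $G_\Lambda$ of the stabiliser $H_K$ of $y$ in $G_K$. It is a flat subgroup scheme, and it is finite by the claim. The geometric points of $S_{1,K}$ form one orbit, so its reduced subscheme is $G_K/H_K$. As $P_K$ is reduced, $u$ induces $u_K:P_K\to G_K/H_K$.

By the claim, every $d\in\sO(G_\Lambda/H)$ is integral over $\sO(S_1)$. Hence $u_K^*d$ is a section of $\sO_P[1/\pi]$ integral over $\sO_P$, where $\pi$ is a uniformiser. But $\sO_P$ is integrally closed in $\sO_P[1/\pi]$. Indeed, if $a/\pi^m$ is integral with $m\ge1$, then $a$ is nilpotent modulo $\pi$, and so is divisible by $\pi$ because the special fibre of $P$ is reduced. Thus $u_K$ extends to a morphism $P\to G_\Lambda/H$, which is equivariant by flatness.
\end{proof}

The next theorem shows that the special fibre has to be reduced. In particular, the coverings in Theorem~\ref{t:flat} cannot in general be replaced by torsors.

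\begin{thm}\label{t:ex}
Let $k$ be algebraically closed of characteristic $p>0$, and let $\Lambda$ be its ring of Witt vectors. There is a flat projective curve $X$ over $\Lambda$, with smooth generic fibre, a section and $H^0(X,\sO_X)=\Lambda$, which carries a vector bundle $E$ of rank $p^2$ such that $E\otimes E\simeq E^{\oplus p^2}$, and such that no torsor under a finite flat group scheme over $\Lambda$ trivialises $E$.
\end{thm}

\begin{proof}
We start with a Godeaux--Serre construction. Let $H=\alpha_p\rtimes\mu_p$ be the group scheme of transformations $z\mapsto tz+a$ with $t^p=1$ and $a^p=0$. It acts on $\PP^5_k$ by
\[
(v:w)\longmapsto(tv+aw:w),\qquad v,w\in\A^3 .
\]
The action is free away from the threefold where $v$ and $w$ are linearly dependent. The quotient $\PP^5_k/H$ is projective, and it is smooth away from the image of this threefold. By Bertini's theorem, a general linear section $Z$ of codimension $4$ is a smooth curve which avoids that image. Its inverse image $C\subset\PP^5_k$ is an $H$-torsor over $Z$. It is a complete intersection of four hypersurfaces, so $H^0(C,\sO_C)=k$.

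Lift a point of $C$ to $\PP^5(\Lambda)$, and lift the four equations to equations vanishing there. These lifts are Zariski dense among all quadruples of forms of the same degrees over $\Lambda[1/p]$ which vanish at that point. We thus obtain a flat curve $\sC\subset\PP^5_\Lambda$ with special fibre $C$, smooth generic fibre and a section. It has $H^0(\sC,\sO_\sC)=\Lambda$.

Let $X$ be obtained by pinching $\sC$ along the homeomorphism $C\to Z$ \cite{Fe}. It has the same underlying space as $\sC$, and $\sO_X\subset\sO_\sC$ consists of the functions whose reduction modulo $p$ lies in $\sO_Z$. So $X$ is flat over $\Lambda$, it has a section, and it has the same generic fibre and the same global functions as $\sC$. The morphism $\sC\to X$ is a finite homeomorphism, so $X$ is of finite type by the Artin--Tate lemma, and proper.

By Milnor patching \cite[Th\'eor\`eme~2.2]{Fe}, the tensor category of vector bundles over $X$ is equivalent to that of pairs of bundles over $\sC$ and $Z$ with an identification over $C$. The line bundle $\sO_C(1)$ is $H$-linearised, so $\sO_\sC(1)$ descends to $X$, and $X$ is projective.

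Let $E_Z$ be the bundle over $Z$ associated with $C$ and the regular representation $k[H]$. A basis of $k[H]$ trivialises its pullback to $C$, and we let $E$ be the result of patching $E_Z$ with $\sO_\sC^{\oplus p^2}$. There is an isomorphism of representations $k[H]\otimes k[H]\simeq k[H]^{\oplus p^2}$. The induced isomorphism over $C$ is given by an invertible matrix with entries in $k$. Lifting this matrix to $\Lambda$ gives $E\otimes E\simeq E^{\oplus p^2}$.

Suppose that a torsor under a finite flat group scheme $\mathcal G$ over $\Lambda$ trivialises $E$. We apply Nori's theory to the smooth projective curve $Z$. Since $H^0(C,\sO_C)=k$, the monodromy group scheme of $E_Z$ is $H$. The restriction of the torsor to $Z$ reduces to a subgroup scheme $H'\subset\mathcal G_k$ which is a quotient of $\pi^N(Z)$. The reduced torsor has only constant functions and trivialises $E_Z$, so $E_Z$ comes from a representation of $H'$. Hence $H$ is a quotient of $H'$. Being connected, it is a quotient of a subgroup scheme of the special fibre of the identity component $\mathcal G^0$.

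The order of $\mathcal G^0$ is a power of $p$. Its geometric generic fibre is therefore a finite $p$-group, and so is nilpotent. For some $m$, the $m$-fold iterated commutator morphism of $\mathcal G^0$ is thus trivial on the generic fibre, and by flatness it is trivial. The same then holds for $H$. But in $H$, the iterated commutator of the dilations by $t_1,\dots,t_m$ with the translation by $a$ is the translation by
\[
(t_1-1)\cdots(t_m-1)\,a,
\]
which is a non-zero function on $\mu_p^m\times\alpha_p$. This is a contradiction.
\end{proof}

\section{Finite Hermitian bundles and unramified coverings}

In this section $X$ is an \emph{arithmetic variety}, that is, a normal integral scheme which is projective and flat over $\Z$. The spectrum of the ring of integers of a number field is an example. An \emph{extension} of $X$ is its normalisation in a finite extension of its function field. Every non-empty Zariski open subset of $X$ gives a dense subset of $X(\C)$.

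A \emph{Hermitian bundle} is a vector bundle over $X$ with a continuous Hermitian metric over $X(\C)$ which is invariant under complex conjugation. Direct sums are orthogonal, and isomorphisms preserve the metrics. A Hermitian bundle is \emph{trivial} if it has an orthonormal basis of global sections, and a Hermitian line bundle is \emph{torsion} if some positive tensor power is trivial. For a finite \'etale morphism $a:Y\to X$ and a Hermitian bundle $L$ over $Y$, we give $a_*L$ the metric for which
\[
(a_*L)(x)=\bigoplus_{a(y)=x}L(y)
\]
is an orthogonal sum. The projection formula then holds isometrically.

A \emph{projection} of a Hermitian bundle is an idempotent endomorphism over $X$ which is self-adjoint at all complex points. The bundle is \emph{indecomposable} if it is non-zero and its only projections are $0$ and $1$. For $X=\Spec\Z$ the next lemma is the theorem of Eichler and Kneser.

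\begin{lem}\label{l:comm}
Any two projections of a Hermitian bundle commute. Hence every Hermitian bundle is in exactly one way an orthogonal sum of indecomposable subbundles.
\end{lem}

\begin{proof}
Let $e$ and $e'$ be projections, and put $v=ee'e$. The ring $H^0(X,\sO_X)$ is the ring of integers of a number field, and each of its complex embeddings is induced by a point of $X(\C)$. The characteristic polynomial of $v$ has coefficients in this ring, and at each complex point its roots lie in $[0,1]$. So its roots are algebraic integers all of whose conjugates lie in $[0,1]$. Taking norms shows that each is $0$ or $1$. As $v$ is self-adjoint, $v^2=v$.

Put $w=(1-e)e'e$. At each complex point $w^*w=v-v^2=0$, so $w=0$. Hence $e'e=ee'e$, and taking adjoints gives $ee'=ee'e$. The projections therefore form a finite Boolean algebra, and its minimal non-zero elements give the decomposition.
\end{proof}

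Call a Hermitian bundle \emph{absolutely indecomposable} if its pullback to every extension of $X$ is indecomposable. Any Hermitian bundle becomes a sum of such bundles over an extension for which the number of summands is maximal. Tensor products and scalar extensions of positive definite lattices have been studied by Kitaoka \cite[Chapter~7]{Ki}. We need the following statement of this type.

\begin{lem}\label{l:tensor}
If $E$ and $F$ are absolutely indecomposable, then so is $E\otimes F$.
\end{lem}

\begin{proof}
We may replace $X$ by an extension at any stage. Let $e$ be a projection of $E\otimes F$. In a local basis of $E$ it is a matrix $(b_{ij})$ of local endomorphisms of $F$. Letting $e$ act on the first and third, or on the second and third, factors of $E\otimes E\otimes F$ gives two projections. They commute by Lemma~\ref{l:comm}, which says exactly that the $b_{ij}$ commute with one another.

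At a complex point the span of the $b_{ij}$ is stable under adjoints, because $e$ is self-adjoint. So each $b_{ij}$ is normal there, and hence diagonalisable. Apply this at a complex point given by an embedding of the function field of $X$ into $\C$. It follows that, after an extension, the generic fibre of $F$ has a basis of common eigenvectors of the $b_{ij}$.

For such an eigenvector $w$ there is an idempotent endomorphism $e_w$ of the generic fibre of $E$ with
\[
e(v\otimes w)=e_w(v)\otimes w .
\]
In a basis of $E$ near any point of $X$, the entries of $e_w$ are eigenvalues of the corresponding entries of $e$. They are integral over $\sO_X$, and therefore regular, since $X$ is normal. Also $e_w$ is self-adjoint wherever $w$ is regular and non-zero, and so by continuity everywhere. Thus $e_w$ is a projection of $E$, and it equals $0$ or $1$.

Consequently $e=1\otimes e'$ for an endomorphism $e'$ of the generic fibre of $F$. Locally $e'=b_{11}$, so $e'$ is regular and is a projection of $F$. Hence $e$ is $0$ or $1$.
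\end{proof}

We now let a finite group $\Gamma$ act on $X$, and consider Hermitian bundles with a compatible isometric action of $\Gamma$. For these, the words finite, torsion and indecomposable refer to equivariant isomorphisms and decompositions. Theorem~\ref{i3} is the case $\Gamma=1$ of the following result.

\begin{thm}\label{t:herm}
The following conditions on an equivariant Hermitian bundle $E$ of rank $r$ over $X$ are equivalent:
\begin{enumerate}
\item\label{h:fin} $E$ is finite;
\item\label{h:abs} $E\otimes F\simeq F^{\oplus r}$ for some equivariant Hermitian bundle $F\neq0$;
\item\label{h:ext} the underlying Hermitian bundle of $E$ becomes trivial over an extension of $X$;
\item\label{h:et} $E\simeq a_*L$ for an equivariant finite \'etale covering $a:Y\to X$ and a torsion equivariant Hermitian line bundle $L$ over $Y$.
\end{enumerate}
The pair $(Y,L)$ is determined by $E$ up to isomorphism.
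\end{thm}

\begin{proof}
Suppose that \eqref{h:fin} or \eqref{h:abs} holds. Forget the action of $\Gamma$, and pass to an extension over which $E=\bigoplus E_i$ with each $E_i$ absolutely indecomposable. In case \eqref{h:fin} put $F_1=\sO_X$. In case \eqref{h:abs}, extend further so that $F$ has an absolutely indecomposable summand $F_1$. By Lemma~\ref{l:tensor} the bundles
\[
E_i^{\otimes m}\otimes F_1,\qquad m\ge1,
\]
are indecomposable. They fall into finitely many isomorphism classes. In case \eqref{h:fin} this follows from Lemma~\ref{l:comm} and \eqref{e:KS}. In case \eqref{h:abs} it holds because they are summands of $E^{\otimes m}\otimes F\simeq F^{\oplus r^m}$.

Comparing the ranks of two isomorphic members of this sequence shows that $E_i$ is a line bundle. Comparing their determinants shows that it is torsion. Let $s$ be a generator of norm $1$ of some power $E_i^{\otimes n}$. Over an extension, $s$ is the $n$-th power of a rational section of $E_i$. By normality this section generates $E_i$, and it has norm $1$. This proves \eqref{h:ext}.

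Suppose that $E$ becomes trivial over an extension $X'$, which we may take to be Galois with group $\Delta$. Let $p_1,\dots,p_r$ be the minimal projections of the pullback $E'$. By Lemma~\ref{l:comm} they are permuted by $\Delta$. The idempotent endomorphism
\[
v\longmapsto\textstyle\sum_ip_i\,v\,p_i
\]
of $\sEnd(E')$ is therefore $\Delta$-invariant. Since $X=X'/\Delta$, it is the pullback of an idempotent endomorphism of $\sEnd(E)$. The image $\sA$ of the latter is a subbundle with pullback $\bigoplus_i\sO_{X'}p_i$. So $\sA$ is a commutative subalgebra of $\sEnd(E)$ whose geometric fibres are products of $r$ fields. Hence $Y=\Spec\sA$ is finite \'etale over $X$, and $E=a_*L$ for a line bundle $L$ over $Y$. At each complex point $x$ the lines $L(y)\subset E(x)$ are the images of the $p_i$. They are orthogonal, so $L$ has a metric for which $E=a_*L$ as Hermitian bundles.

The subalgebra $\sA$ does not change when $X'$ is enlarged, so it depends only on the Hermitian bundle $E$. It is therefore preserved by $\Gamma$, and $Y$ and $L$ are equivariant. Each connected component $Y_0$ of $Y$ receives an $X$-morphism from $X'$, along which $L$ pulls back to one of the trivial bundles $p_iE'$. The product of the conjugates over $Y_0$ of a generator of norm $1$ trivialises a power of $L$ over $Y_0$. Thus some power of $L$ has a generator of norm $1$ over $Y$. The product of its translates under $\Gamma$ is an invariant generator of norm $1$ of a higher power. This proves \eqref{h:et}.

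Suppose that \eqref{h:et} holds, with $L^{\otimes n}$ trivial. For $1\le j\le r$, let $a_j:Y_j\to X$ be the finite \'etale covering which parametrises $j$-tuples of distinct points in the fibres of $a$. Let $L_1,\dots,L_j$ be the pullbacks of $L$ to $Y_j$. For $\nu\in(\Z/n)^j$ put
\[
E_{j,\nu}=a_{j*}\bigl(L_1^{\otimes\nu_1}\otimes\dots\otimes L_j^{\otimes\nu_j}\bigr).
\]
For $m\geq1$, the bundle $E^{\otimes m}$ is the direct image of the external tensor power of $L$ from the $m$-th fibre power of $Y$. This fibre power is a disjoint union of copies of the $Y_j$, according to which coordinates coincide. So each $E^{\otimes m}$ is a sum of copies of the finitely many bundles $E_{j,\nu}$. A linear relation between the vectors of multiplicities gives \eqref{h:fin}. Since $a_r^*E=L_1\oplus\dots\oplus L_r$, the projection formula gives \eqref{h:abs} with $F=\bigoplus_\nu E_{r,\nu}$.

Finally, for any presentation as in \eqref{h:et}, the subalgebra $a_*\sO_Y$ of $\sEnd(E)$ equals $\sA$, as one sees over an extension which splits $Y$ and trivialises $E$. This gives the uniqueness.
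\end{proof}

An equivariant finite \'etale covering $Y$ of $X$ will be called \emph{Galois} if $\Gamma$ permutes its connected components transitively, and $Y\times_XY$ is the disjoint union of the graphs of equivariant automorphisms of $Y$ over $X$.

\begin{cor}\label{c:cft}
The assignment $Y\mapsto E_Y=a_*\sO_Y$ is a bijection between the isomorphism classes of Galois coverings of $X$ and those of indecomposable equivariant Hermitian bundles $E$ with $E\otimes E\simeq E^{\oplus\rk E}$. A Galois covering $Y'$ dominates $Y$ if and only if $E_Y\otimes E_{Y'}\simeq E_{Y'}^{\oplus\rk E_Y}$.
\end{cor}

\begin{proof}
Under the correspondence between finite bundles and pairs $(Y,L)$, direct sums correspond to disjoint unions and tensor products to fibre products. So $E_Y$ has the stated properties when $Y$ is Galois, and it determines $Y$. The last assertion also follows, because $Y'$ dominates $Y$ exactly when $Y\times_XY'$ is a disjoint union of copies of $Y'$.

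Conversely let $E$ be indecomposable with $E\otimes E\simeq E^{\oplus r}$. By Theorem~\ref{t:herm} it corresponds to a pair $(Y,L)$, and $\Gamma$ is transitive on the components of $Y$. By uniqueness, $Y\times_XY$ is a disjoint union of $r$ copies of $Y$. Each copy has degree $1$ over $Y$ under both projections, so $Y$ is Galois. On the graph of an automorphism $\sigma$ the line bundle is $L\otimes\sigma^*L$, and again by uniqueness it is isomorphic to $\tau^*L$ for some automorphism $\tau$. The set of conjugates of $L$ is thus stable under tensoring with $L$. It contains all positive powers of $L$, and so it contains the trivial bundle. Hence $L$ is trivial.
\end{proof}

Taking $X=\Spec\sO_K$ and $\Gamma=1$ gives Corollary~\ref{i4}, where the metric on $\sO_N$ at an embedding $\sigma$ of $K$ is $\|b\|^2=\sum_{\tau|\sigma}|\tau(b)|^2$. More generally, let $M/K$ be a finite Galois extension, and let $\Gamma=\Gal(M/K)$ act on $X=\Spec\sO_M$. The Galois coverings then correspond to the finite Galois extensions $N/K$ for which $NM/M$ is unramified at all finite places. As $M$ varies, every finite Galois extension of $K$ thus appears as a solution of the equation $t^2=rt$ in equivariant Hermitian lattices.

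\end{document}
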